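# Two-sided quantum-thermal uncertainty relations for convex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective temperature and the effective action, originally defined for the harmonic oscillator, are shown to govern the equilibrium fluctuations in every convex potential well, at all temperatures. For one degree of freedom, the coordinate–momentum uncertainty product is proved to exceed the effective action by at most $\pi\hbar/\sqrt2$. For any number of degrees of freedom, the kinetic and internal energies are found to obey Planck's formula up to universal factors. An additive bound of order $\hbar$, independent of the dimension $n$, is obtained for every coordinate normal to a mirror plane of the potential. Without this symmetry, the uncertainty product of a single mode is shown to reach the order $\hbar n^{1/6}$.

## 1. Problem of Extending the Effective Action beyond the Harmonic Oscillator

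Small systems at low temperatures undergo quantum and thermal fluctuations simultaneously. Sukhanov, Golubjeva and Baryakhtar [1] described both by means of the effective temperature and the effective action,

$$
\mathbb T=\frac{\hbar\omega}{2k_B}\coth\frac{\hbar\omega}{2k_BT},\qquad 
\mathbb J=\frac{\hbar}{2}\coth\frac{\hbar\omega}{2k_BT}. \tag{1}
$$

For an oscillator of frequency $\omega$, their theory gives $\Delta q\,\Delta p=\mathbb J$ and the internal energy $k_B\mathbb T$. The same energy appears there as the entropy–temperature correlator. Real wells, however, may be strongly anharmonic and may have corners or hard walls. The question is how much of this description survives in such wells.

Consider the Gibbs state $\rho\propto e^{-\beta H}$, where $\beta=1/k_BT$ and

$$
H=\frac{p^2}{2m}+V(q),\qquad q\in\mathbb R^n .
$$

Unequal masses can be absorbed into the coordinates. Particles are treated as distinguishable. To any Cartesian coordinate with standard deviation $\Delta q$, we assign the unique frequency $\omega$ for which

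$$
(\Delta q)^2=\frac{\hbar}{2m\omega}\coth\frac{\hbar\omega}{2k_BT}. \tag{2}
$$

Formulas (1) then define $\mathbb T$ and $\mathbb J$ for that coordinate, and

$$
\mathbb J^2=mk_B\mathbb T\,(\Delta q)^2,\qquad \mathbb T\ge T,\qquad \mathbb J\ge\hbar/2 . \tag{3}
$$

Wang [2] proved, for arbitrary potentials, an inequality which in this notation reads

$$
\Delta q\,\Delta p\ge\mathbb J . \tag{4}
$$

It is an equality for the oscillator. In particular, $(\Delta p)^2\ge mk_BT$; see also [3].

No converse of (4) can hold for all potentials. If the minima of a symmetric double well are moved apart at $T=0$, then $\Delta q$ grows without bound, whereas $\Delta p$ and $\mathbb J$ stay of the same order. The known upper estimates have a restricted range. The Wigner–Kirkwood expansion is asymptotic and involves $\langle V''\rangle$, which is infinite at a hard wall. The ground-state sum-rule bound of [4] involves the same quantity. Bering's double inequality [5] concerns highly excited states in the semiclassical limit. The closest rigorous results bound the lowest Dirichlet eigenvalue of a convex body [6, 7], and so concern a particle in a container at $T=0$.

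We show that convexity alone yields a converse at all temperatures. Let $V:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ be convex, lower semicontinuous, finite on some open set, and tending to $+\infty$ at infinity. Infinite values represent hard walls. Below, $C$ and $c$ are positive numerical constants that may change from line to line. They do not depend on $V$, $T$ or $n$.

**(A)** For $n=1$,

$$
\mathbb J\le\Delta q\,\Delta p\le\mathbb J+\frac{\pi}{\sqrt2}\,\hbar . \tag{5}
$$

**(B)** For any $n$, let $\mathbb T_1,\dots,\mathbb T_n$ correspond to the principal axes of the position covariance matrix $\Gamma$, and let $U=\langle H\rangle-\min V$. Then

$$
\sum_k k_B\mathbb T_k\le\frac{\langle p^2\rangle}{m}\le C\sum_k k_B\mathbb T_k,\qquad
\frac12\sum_k k_B\mathbb T_k\le U\le C\sum_k k_B\mathbb T_k . \tag{6}
$$

**(C)** For any $n$, if $V$ is even in a Cartesian coordinate $y$, then

$$
\mathbb J\le\Delta y\,\Delta p_y\le\mathbb J+C\hbar . \tag{7}
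$$

**(D)** Without evenness, (7) fails. For each $n\ge5$, there is a convex well with a principal axis $y$ such that $\Delta y\,\Delta p_y\ge c\,n^{1/6}\hbar$ at $T=0$.

The lower bounds in (A)–(C) follow from (4). The upper bounds and the example (D) are, to our knowledge, new.

## 2. Momentum Fluctuations and Their Dependence on the Mass

From now on, $\hbar=m=k_B=1$. The Gibbs state is real, so $\langle p\rangle=0$. By Prékopa's theorem, marginals of log-concave functions are log-concave. Applied to the path integral, it shows that the kernel $\rho(q,q')$ and the position density $\mu(q)=\rho(q,q)$ are log-concave [8].

It suffices to prove (A)–(C) for $T>0$ and for smooth $V$ with bounded second derivatives. Indeed, the convex functions $\min_z[V(z)+j|q-z|^2]$ increase to $V$ as $j\to\infty$. They can be mollified with a uniformly vanishing error, preserving any mirror symmetry. Monotone convergence of quadratic forms gives convergence of $e^{-\beta H}$ in trace norm for every $\beta$.

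The position moments then converge, by log-concavity. The mean energies converge, by convexity of $\ln\operatorname{Tr}e^{-\beta H}$ in $\beta$. The potential energy and each Cartesian part of the kinetic energy are lower semicontinuous, and their sum converges, so each of them converges. The case $T=0$ follows by letting $T\to0$.

Split $q=(x,y)$ with $y\in\mathbb R^d$ and $1\le d\le n$. We vary the mass associated with $y$ by putting

$$
H_\varepsilon=H+\tfrac12(\varepsilon-1)p_y^2,\qquad 
f(\varepsilon)=\ln\big[\varepsilon^{d/2}\operatorname{Tr}e^{-\beta H_\varepsilon}\big].
$$

We claim that $f$ is concave in $\ln\varepsilon$. The tool is an inequality of Cordero-Erausquin, Fradelizi and Maurey [9]. If a probability density is the product of a standard Gaussian and a log-concave function, and a smooth function $A$ satisfies $\langle\nabla A\rangle=0$, then

$$
\operatorname{Var}A\le\tfrac12\langle|\nabla A|^2\rangle . \tag{8}
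$$

Approximate the trace by the Trotter integral over a closed chain $q_1,\dots,q_N$. Write $y_j=\bar y+b_j$ with $\sum_j b_j=0$. On the $(N-1)d$-dimensional space of such $b$, use the Euclidean norm

$$
\|b\|^2=\frac N\beta\sum_j|b_{j+1}-b_j|^2 .
$$

Integration over $\bar y$ and all $x_j$ leaves a log-concave function $g(b)$ that is invariant under cyclic shifts. Up to an additive constant, the approximant of $f$ is

$$
f_N=-\frac{(N-1)d}{2}\ln\varepsilon+\ln\int e^{-\|b\|^2/2\varepsilon}g(b)\,db .
$$

Its second derivative in $\ln\varepsilon$ equals $\operatorname{Var}A-\langle A\rangle$, where $A=\|\tilde b\|^2/2$ and $\tilde b=b/\sqrt\varepsilon$.

The mean of $\tilde b$ is shift-invariant and has zero sum, so it vanishes. Thus $\langle\nabla A\rangle=0$, even though $V$ need not be even. Inequality (8) gives $\operatorname{Var}A\le\langle A\rangle$. Hence $f_N$ is concave in $\ln\varepsilon$, and so is its limit $f$.

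Since $f'(1)=\tfrac12(d-\beta\langle p_y^2\rangle)$, comparison of $\varepsilon=1$ with $\varepsilon=\mathrm e$ yields

$$
\langle p_y^2\rangle-dT\le2T\,[f(1)-f(\mathrm e)] . \tag{9}
$$

The quantum excess of the momentum dispersion is thereby controlled by a difference of free energies, which can be estimated without derivatives of $V$.

## 3. Effective Temperatures and the Internal Energy in a Convex Well

Take $d=n$ in (9). Let $S$ denote the von Neumann entropy, $h$ the differential entropy, and $\mathcal I$ the Fisher information matrix.

The Frank–Lieb inequality [10] states that

$$
S(\rho)\le h(\mu)+h(\mu_p)-n\ln2\pi,
$$

where $\mu_p$ is the momentum density. Also, $h(\mu_p)-\beta\langle p^2\rangle/2\le\frac n2\ln(2\pi T)$. Therefore

$$
f(1)=S(\rho)-\beta\langle H\rangle\le h(\mu)+\frac n2\ln\frac{T}{2\pi}-\beta\int V\mu . \tag{10}
$$

To bound $f(\mathrm e)$ from below, take a log-concave density $\nu$ of finite Fisher information. Let $\gamma$ be the centred Gaussian density with covariance $T/\mathrm e$ times the identity, and put $G=(2\pi)^n\gamma$. The trial state

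$$
\rho'=\sqrt{\nu(q)}\;G(p)\,\sqrt{\nu(q)}
$$

has position density $\nu$ and satisfies

$$
\operatorname{Tr}\rho'p^2=\frac{nT}{\mathrm e}+\frac14\operatorname{Tr}\mathcal I(\nu).
$$

The Kato–Seiler–Simon inequality [11, Theorem 4.1] gives $\operatorname{Tr}(\rho')^s\le(2\pi)^{-n}\int\nu^s\int G^s$ for $s\ge1$, with equality at $s=1$. Differentiating there, we obtain

$$
S(\rho')\ge h(\nu)+h(\gamma)-n\ln2\pi=h(\nu)+\frac n2\ln\frac{T}{2\pi}.
$$

The Gibbs variational principle for $H_{\mathrm e}$ now gives

$$
f(\mathrm e)\ge h(\nu)+\frac n2\ln\frac{T}{2\pi}-\beta\int V\nu-\frac{\beta\,\mathrm e}{8}\operatorname{Tr}\mathcal I(\nu). \tag{11}
$$

Write $\nu\preceq\mu$ if $\int\varphi\,\nu\le\int\varphi\,\mu$ for every convex $\varphi$. For such $\nu$, the potential drops out of (9)–(11):

$$
\langle p^2\rangle-nT\le\frac{\mathrm e}{4}\operatorname{Tr}\mathcal I(\nu)+2T\,[h(\mu)-h(\nu)] . \tag{12}
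$$

A suitable $\nu$ can be built from a recent theorem of Brazitikos [7, Theorem 5.1]. For every isotropic log-concave vector $X$ with Poincaré constant $C_P$, there is a log-concave vector $Z\preceq X$ whose Fisher information matrix is at most $C\,C_P$ times the identity. By the Kannan–Lovász–Simonovits theorem [12], $C_P\le C$. After an affine change of variables, these results give, for $X$ with density $\mu$,

$$
Z\preceq X,\qquad \mathcal I(Z)\le C\,\Gamma^{-1}. \tag{13}
$$

Only the present section depends on these two recent results.

Choose $X$ and $Z$ independent, and let $\nu$ be the density of $(1-\delta)X+\delta Z$, where $0<\delta\le\frac12$. It is log-concave, and convexity gives $\nu\preceq\mu$. Adding an independent vector neither increases Fisher information nor decreases entropy. With

$$
R=\operatorname{Tr}\Gamma^{-1}=\sum_k(\Delta q_k)^{-2},
$$

we thus have

$$
\operatorname{Tr}\mathcal I(\nu)\le \frac{CR}{\delta^2},\qquad h(\mu)-h(\nu)\le-n\ln(1-\delta)\le2n\delta .
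$$

Substituting $\delta=\frac12\min\{1,(R/nT)^{1/3}\}$ into (12), we arrive at

$$
nT\le\langle p^2\rangle\le nT+C\big[R+(nT)^{2/3}R^{1/3}\big]. \tag{14}
$$

Thus classical equipartition is recovered as $R/nT\to0$, uniformly over all convex wells and all dimensions. For a container at $T=0$, (14) reduces to the eigenvalue bound of [7, Theorem 5.7].

By (3), $nT\le\sum_k\mathbb T_k$ and $R\le4\sum_k\mathbb T_k$. By (3) and (4), $(\Delta p_k)^2\ge\mathbb T_k$. Together with (14), this proves the first chain in (6).

For the second chain, contract the Gibbs state by a factor $\lambda<1$ towards a minimum point of $V$. The entropy is unchanged, and the kinetic energy is multiplied by $\lambda^{-2}$. By convexity, $\langle V\rangle-\min V$ is multiplied by at most $\lambda$. The free energy cannot decrease, so letting $\lambda\to1$ gives $\langle V\rangle-\min V\le\langle p^2\rangle$. Hence

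$$
\tfrac12\langle p^2\rangle\le U\le\tfrac32\langle p^2\rangle ,
$$

and (B) is proved. Up to a universal factor, the position covariance and the temperature determine the internal energy through Planck's formula.

## 4. Interrelation between the Uncertainty Product and the Effective Action for One Degree of Freedom

For $n=1$, a local force balance gives a more precise result. Let $\psi_j$ be the real eigenfunctions of $H$, and $w_j$ their Gibbs weights. Introduce the local stress and the local kinetic temperature,

$$
P(x)=\frac12\sum_jw_j\big(\psi_j'^2-\psi_j\psi_j''\big),\qquad 
\tau(x)=\partial_x\partial_{x'}\ln\rho(x,x')\big|_{x'=x}.
$$

For smooth $V$ as in Section 2, the sums are smooth and decay rapidly. Differentiation of $\mu=\sum_jw_j\psi_j^2$ and the Schrödinger equation give

$$
P=\mu\Big[\tau-\frac14(\ln\mu)''\Big],\qquad P'=-\mu V', \tag{15}
$$

$$
(\Delta p)^2=\int P\,dx=\int\mu\tau\,dx+\frac14\mathcal I(\mu). \tag{16}
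$$

The last term is the familiar von Weizsäcker contribution. The Cauchy–Schwarz inequality gives $\tau\ge0$.

We next show that convexity implies $\tau\le T$. Let $k_t$ be a symmetrized Trotter approximant of the kernel of $e^{-tH}$. By Prékopa's theorem, it is the free kernel times a log-concave function. Hence $-\ln k_t$ has second derivative at least $1/t$ in each argument. We prove by induction on the number of Trotter steps that

$$
|\partial_x\partial_{x'}\ln k_t(x,x')|\le1/t . \tag{17}
$$

For one step, this is an equality. For a composition $k_{t+s}(x,x')=\int k_t(x,z)k_s(z,x')\,dz$, we have

$$
\partial_x\partial_{x'}\ln k_{t+s}=\operatorname{Cov}_z\big(\partial_x\ln k_t(x,z),\ \partial_{x'}\ln k_s(z,x')\big),
$$

where $z$ has density proportional to the integrand.

The negative logarithm of this density has second derivative at least $1/t+1/s$. By the induction hypothesis, the two functions in the covariance have Lipschitz constants at most $1/t$ and $1/s$. The Brascamp–Lieb variance inequality [8] bounds the modulus of the covariance by

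$$
\frac1{ts}\Big(\frac1t+\frac1s\Big)^{-1}=\frac1{t+s}.
$$

This proves (17). Written for finite differences, (17) survives the Trotter limit. Therefore $0\le\tau\le T$, and

$$
(\Delta p)^2\le T+\tfrac14\mathcal I(\mu). \tag{18}
$$

To estimate $\mathcal I(\mu)$, pass to the variable $u=\int_{-\infty}^x\mu\in(0,1)$ and put $M(u)=\mu(x)$. Dots will denote derivatives in $u$. Since $\dot M=(\ln\mu)'$, the function $M$ is concave, and it vanishes at both ends. By (15), $\dot P=-V'$. Thus the convexity of $V$ means that **the stress is a concave function of $u$**.

Let $M_*$ and $P_*$ be the maxima of $M$ and $P$. Formula (15) and $\tau\ge0$ imply

$$
0\le-\ddot M\le4P_*/M^2 .
$$

Multiply by $|\dot M|$ and integrate from the maximum point of $M$. On either side of that point, this gives $\dot M^2\le8P_*(1/M-1/M_*)$. Consequently,

$$
\mathcal I(\mu)=\int_0^1\dot M^2du\le2\sqrt{8P_*}\int_0^{M_*}\sqrt{\frac1M-\frac1{M_*}}\;dM=\pi\sqrt{8P_*M_*}. \tag{19}
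$$

Every log-concave density satisfies $M_*\le1/\Delta q$ [13], so it remains to bound $P_*$. Let it be attained at $x_1$, corresponding to $u_1\in(0,1)$. Concavity gives

$$
P\ge P_*\min\Big\{\frac u{u_1},\frac{1-u}{1-u_1}\Big\}.
$$

Integrating over $x$ and using (16), we find

$$
(\Delta p)^2\ge P_*(a_-+a_+),
$$

where $a_\mp$ are the conditional means of $|x-x_1|$ to the left and to the right of $x_1$.

A log-concave law on $[0,\infty)$ has variance at most its squared mean [14]. Decomposing the variance over the two sides therefore yields

$$
(\Delta q)^2\le u_1a_-^2+(1-u_1)a_+^2+u_1(1-u_1)(a_-+a_+)^2\le(a_-+a_+)^2 .
$$

Thus $P_*\le(\Delta p)^2/\Delta q$. Inserting both bounds into (19) and then (18), we obtain

$$
(\Delta p)^2\le T+\frac{\pi}{\sqrt2}\,\frac{\Delta p}{\Delta q}.
$$

Divide by $\Delta p$ and use $\Delta p\ge\sqrt T$. In ordinary units, the result is

$$
\Delta p\le\sqrt{mk_BT}+\frac{\pi\hbar}{\sqrt2\,\Delta q}. \tag{20}
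$$

By (3), $\Delta q\sqrt{mk_BT}\le\mathbb J$, so (A) follows.

The order $\hbar$ of the remainder in (5) cannot be improved, even at high temperatures. For a box of length $L$, Poisson summation gives $\operatorname{Tr}e^{-\beta H}=L/\sqrt{2\pi\beta}-\frac12$, up to exponentially small terms. Hence, as $T\to\infty$,

$$
(\Delta p)^2=T+\frac1L\sqrt{\frac{\pi T}{2}}+O(L^{-2}),\qquad \Delta q\to\frac{L}{\sqrt{12}},\qquad \mathbb J-\Delta q\sqrt T\to0 .
$$

It follows that $\Delta q\,\Delta p-\mathbb J\to\hbar\sqrt{\pi/96}$.

## 5. Uncertainty Relations for Separate Modes and the Role of Symmetry

Relation (6) concerns a sum over modes. We now turn to a single coordinate $y$ and suppose first that $V(x,-y)=V(x,y)$. Then $V$ is nondecreasing in $|y|$. Define the free energy at frozen $y$ by

$$
e^{-\beta\Phi(y)}=\operatorname{Tr}_x\exp\{-\beta[\tfrac12p_x^2+V(x,y)]\}.
$$

The function $\Phi$ is even and tends to infinity, and it is convex by Prékopa's theorem. Shift $V$ so that $\Phi(0)=0$. Let $w(s)$ be the length of the interval $\{\Phi\le s\}$, and put

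$$
\ell=\int e^{-\beta\Phi}dy=\int_0^\infty\beta e^{-\beta s}w(s)\,ds,\qquad 
D(\varepsilon)=\ln\frac{\ell}{\sqrt{2\pi\beta}}-f(\varepsilon),
$$

where $f$ is taken with $d=1$.

For a perturbation $W(y)$, the Golden–Thompson inequality gives

$$
\operatorname{Tr}e^{-\beta(H+W)}\le(2\pi\beta)^{-1/2}\int e^{-\beta(\Phi+W)}dy . \tag{21}
$$

In particular, $D(1)\ge0$, so (9) implies

$$
(\Delta p_y)^2-T\le2T\,D(\mathrm e). \tag{22}
$$

In the Feynman–Kac integral, replacing $y(t)$ inside $V$ by $\max_t|y(t)|$ can only decrease the trace. The integration over $x$ then gives $e^{-\beta\Phi(\max|y|)}$. Decomposing this factor into level sets, we obtain

$$
\operatorname{Tr}e^{-\beta H_\varepsilon}\ge\int_0^\infty\beta e^{-\beta s}B_\varepsilon(w(s))\,ds,\qquad 
B_\varepsilon(w)=\sum_{j\ge1}e^{-\beta\varepsilon\pi^2j^2/2w^2}. \tag{23}
$$

Here $B_\varepsilon$ is the partition function of a box. It obeys

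$$
B_\varepsilon(w)\ge\frac{w}{\sqrt{2\pi\beta\varepsilon}}-\frac12,\qquad 
B_\varepsilon(w)\ge\frac{w\,e^{-\beta\varepsilon\pi^2/w^2}}{\sqrt{4\pi\beta\varepsilon}} . \tag{24}
$$

The first bound follows from Poisson summation. The second follows by comparing the sum with an integral and using $(1+t)^2\le2+2t^2$.

Choose $s_0$ so that $s_0=T+w(s_0)^{-2}$. Put $w_0=w(s_0)$ and $\Lambda=\beta s_0=1+\beta/w_0^2$. Convexity gives $\beta\Phi(y)\ge2\Lambda|y|/w_0$ for $|y|\ge w_0/2$, whence

$$
w_0e^{-\Lambda}\le\ell\le2w_0 .
$$

Keeping only $s\ge s_0$ in (23) and using the second bound in (24), we find

$$
D(1)\le C\Lambda,\qquad D(\mathrm e)\le C\Lambda. \tag{25}
$$

The first bound in (24) gives $e^{-D(\mathrm e)}\ge1-\sqrt{\pi\beta\mathrm e/2}\,/\ell$. If $\beta/w_0^2$ is below a small numerical constant, then $\ell\ge e^{-2}w_0$, and therefore $D(\mathrm e)\le C\sqrt\beta/w_0$. Otherwise, (25) gives $D(\mathrm e)\le C\beta/w_0^2$. In both cases, (22) yields

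$$
\Delta p_y\le\sqrt T+C/w_0 . \tag{26}
$$

It remains to compare $w_0$ with $\Delta y$. Take $W=-s_0|y|/w_0$. The Peierls–Bogoliubov inequality, together with (21) and (25), gives

$$
e^{\Lambda\langle|y|\rangle/w_0}\le\frac{\operatorname{Tr}e^{-\beta(H+W)}}{\operatorname{Tr}e^{-\beta H}}
\le\frac{e^{D(1)}}{\ell}\int e^{-\beta\Phi+\Lambda|y|/w_0}dy\le e^{C\Lambda}.
$$

Here we used that the integral is at most $3w_0e^{\Lambda/2}$. Thus $\langle|y|\rangle\le Cw_0$.

The density of $y$ is even and log-concave, so $\Delta y\le\sqrt2\,\langle|y|\rangle\le Cw_0$ by [14]. Multiplying (26) by $\Delta y$ and using (3), we obtain (C). For example, (7) applies to the relative coordinate $(q_i-q_j)/\sqrt2$ of any number of particles on a line in a permutation-invariant convex potential.

To see that the symmetry cannot be dropped, confine an isotropic oscillator to a circular cone. Let $n\ge5$ and

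$$
V=\tfrac12|q|^2\quad\text{for }y\ge|x|,\qquad V=+\infty\quad\text{otherwise}.
$$

Let $r=|q|$, let $\vartheta\le\pi/4$ be the angle from the axis, and put $t=\pi/4-\vartheta$. Separation of variables gives the ground state

$$
\psi\propto r^\alpha e^{-r^2/2}(\sin\vartheta)^{-(n-2)/2}\chi(\vartheta).
$$

Here $\chi$ is the lowest Dirichlet eigenfunction of

$$
-\chi''+\frac{a}{\sin^2\vartheta}\chi=E\chi,\qquad a=\frac{(n-2)(n-4)}4,\qquad E=\Big(\alpha+\frac{n-2}2\Big)^2,
$$

and $\alpha>0$. In this state, $r$ and $\vartheta$ are independent.

A sine trial function supported on $0\le t\le n^{-2/3}$ gives $E\le2a+Cn^{4/3}$. On the other hand, convexity gives $\sin^{-2}\vartheta\ge2+4t$, so $E\ge2a+4a\langle t\rangle$. Hence

$$
\langle t\rangle\le Cn^{-2/3},\qquad\alpha\le Cn .
$$

The radial density is proportional to $r^{\kappa-1}e^{-r^2}$, where $\kappa=2\alpha+n$. Thus $\langle r^2\rangle=\kappa/2\le Cn$. The Fisher information of this density is $2+2(\kappa-1)/(\kappa-2)\le6$, so the Cramér–Rao inequality gives $\operatorname{Var}r\ge1/6$. Since $y=r\cos\vartheta$,

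$$
(\Delta y)^2\ge\langle\cos^2\vartheta\rangle\operatorname{Var}r\ge\frac1{12}.
$$

The axial distance from the wall is $v=y-|x|=\sqrt2\,r\sin t$, and therefore $\langle v\rangle\le Cn^{-1/6}$. Hardy's inequality on each half-line $y>|x|$, followed by Jensen's inequality, gives

$$
(\Delta p_y)^2\ge\tfrac14\langle v^{-2}\rangle\ge\frac1{4\langle v\rangle^2}\ge c\,n^{1/3}.
$$

Consequently,

$$
\Delta y\,\Delta p_y\ge c\,n^{1/6}\hbar,\qquad\text{whereas}\qquad\mathbb J=\hbar/2 . \tag{27}
$$

This proves (D). By axial symmetry, $y$ is a principal axis of both the position and the momentum covariance matrices. The large product in (27) is therefore a symplectic invariant of the state, and no linear choice of normal modes removes it.

## 6. Conclusions

The oscillator formulas of [1] for the uncertainty product and the internal energy have been extended to arbitrary convex wells, including those with corners and hard walls. The thermal lower bound of [2] has thereby been given a converse.

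For one degree of freedom, the effective action determines the uncertainty product to within $\pi\hbar/\sqrt2$ at every temperature, and an error of order $\hbar$ is unavoidable. For many degrees of freedom, the effective temperatures determine the kinetic and internal energies up to universal factors. The additive estimate persists for each mirror-symmetric coordinate in any dimension. The oscillator in a cone shows that no dimension-independent bound holds for a general individual mode.

We do not claim that the numerical constants, or the exponent $1/3$ in (14), are optimal. Whether $n^{1/6}$ is the largest possible growth for a single mode remains open.
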